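\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,longtable}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ff}[2]{#1^{\underline{#2}}}
\newcommand{\PP}{\mathbb P}

\title{Wiener Indices of Parabolic Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Defant, F\'eray, Nadeau, and Williams computed the Wiener indices of the minuscule lattices and asked for an extension to the weak order on other parabolic quotients. We determine the Wiener index of every parabolic quotient of every finite Coxeter group. We also find the asymptotics of the new terms that appear in types $B$ and $D$, and we deduce that the maximal quotients of type $B$ admit no product formula.
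\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background: Wiener indices of minuscule lattices}

The \emph{Wiener index} $d(P)$ of a finite connected poset $P$ is the sum of the distances in its Hasse diagram over all ordered pairs of elements. Thus $d(P)/|P|^2$ is the \emph{mean distance} between two independent uniform elements.

Defant, F\'eray, Nadeau, and Williams \cite{DFNW} computed $d(P)$ for the minuscule lattices. Their two main formulas say that the lattices of order ideals in an $a\times b$ rectangle and in the $a$th shifted staircase have mean distances
\begin{equation}\label{eq:known}
\sigma_A(a,b)=\frac{ab}{4a+4b+2}\binom{2a+2b+2}{2a+1}\binom{a+b}{a}^{-2}
\quad\text{and}\quad
\tau(a)=\frac{a(2a+1)}{3\cdot4^a}\binom{2a}{a}.
\end{equation}
Later work has concentrated on rectangles. Bourn and Erickson \cite{BE} used the first formula to evaluate an expected earth mover's distance, and Ding and Zeng \cite{DZ} studied the associated polynomials.

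A minuscule lattice is the weak order on a special maximal parabolic quotient of a Weyl group, and the extension to other quotients is posed as an open problem in \cite{DFNW}. We are not aware of previous work on this problem. We treat all parabolic quotients, maximal or not, of all finite Coxeter groups.

\subsection{Parabolic quotients}

Let $(W,S)$ be a finite Coxeter system and let $J\subseteq S$. The set $W^J$ of minimal representatives of the cosets $wW_J$ carries the left weak order. Two of its elements are adjacent in the Hasse diagram when they have the form $w,sw$ with $s\in S$. Write
\[\delta(W,J)=d(W^J)/|W^J|^2,\qquad |W^J|=|W|/|W_J|.\]

A \emph{parabolic subgroup} is a conjugate of some $W_K$, and we give it the positive system inherited from $W$. If it contains $W_J$, then its simple reflections include $J$. Our first result is a type-free reduction to maximal quotients.

\begin{theorem}\label{thm:red}
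We have
\[\delta(W,J)=\sum_{W'}\delta(W',J),\]
where $W'$ runs over the parabolic subgroups of rank $|J|+1$ that contain $W_J$. Each summand is the mean distance of a maximal quotient of an irreducible group, namely the factor of $W'$ that is not contained in $W_J$.
\end{theorem}

\subsection{Classical types}

For $a,b\ge1$ and $n=a+b$, define
\begin{equation}\label{eq:sigmaB}
\begin{split}
\sigma_B(a,b)={}&\frac{a\,\bigl(2(n+b)^2+3a-3\bigr)}{4(2b+1)(2n-1)}\binom{2n}{2a+1}\binom na^{-2}\\
&+\frac{ab}{4^a\binom na}\sum_{0\le m<a/2}\frac{(-1)^m}{1-4m^2}\binom{2a-2m}{a-m}\binom{n-m-1}{a-2m-1}
\end{split}
\end{equation}
and
\begin{equation}\label{eq:sigmaD}
\sigma_D(a,b)=\sigma_B(a,b)+\frac1{4^a\binom na^2}\sum_{i=1}^a(\nu_i+\nu_{a+1-i})^2,
\qquad \nu_i=\binom{b+i-1}{b}\sum_{j=0}^{a-i}\binom nj.
\end{equation}
Put $\sigma_B(a,0)=\sigma_D(a,0)=0$. The next theorem is our main result. Up to a diagram automorphism, it covers every $J$ in every classical type.

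\begin{theorem}\label{thm:classical}
Let $a_1,\dots,a_r\ge1$, and let $Y=\mathfrak S_{a_1}\times\dots\times\mathfrak S_{a_r}$ permute consecutive blocks of coordinates.
\begin{enumerate}
\item If $W$ has type $A$ and $W_J=Y$, then
\[\delta(W,J)=\sum_{i<j}\sigma_A(a_i,a_j).\]
\item If $W$ has type $B$ and $W_J=Y\times B_b$ with $b\ge0$, then
\[\delta(W,J)=2\sum_{i<j}\sigma_A(a_i,a_j)+\sum_i\bigl(\tau(a_i)+\sigma_B(a_i,b)\bigr).\]
\item If $W$ has type $D$ and $W_J=Y\times D_b$ with $b=0$ or $b\ge2$, then
\[\delta(W,J)=2\sum_{i<j}\sigma_A(a_i,a_j)+\sum_i\bigl(\tau(a_i-1)+\sigma_D(a_i,b)\bigr).\]
\end{enumerate}
\end{theorem}

We use \eqref{eq:known} as an input, and part (1) follows from it quickly. Most of the work goes into \eqref{eq:sigmaB}.

\begin{example}
The quotient $B_3/(\mathfrak S_2\times B_1)$ has $12$ elements and is not minuscule. Since $\tau(2)=\frac54$ and $\sigma_B(2,1)=\frac79+\frac12$, its Wiener index is $364$. For $D_n/D_{n-1}$, part (3) gives $\frac23(n+1)(4n^2-7n+6)$. This is the formula of \cite{DFNW} for double tailed diamonds, with the index shifted by $2$.
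\end{example}

\begin{corollary}\label{cor:asym}
If $a,b\to\infty$ and $b/a$ tends to a limit in $(0,\infty)$, then
\[\sigma_B(a,b)\sim\sigma_D(a,b)\sim\frac1{2\sqrt\pi}\left(\frac{(n+b)^2\sqrt{ab}}{n^{3/2}}\arctan\sqrt{\frac nb}+\frac{a^{3/2}b}{n}\right).\]
\end{corollary}

The arctangent shows that product formulas like \eqref{eq:known} cannot persist, even for maximal quotients.

\begin{corollary}\label{cor:noprod}
Let $d_{a,b}$ be the Wiener index of $B_{a+b}/(\mathfrak S_a\times B_b)$. Then $d_{a,b+1}/d_{a,b}$ is not a rational function of $a$ and $b$.
\end{corollary}

\subsection{The remaining quotients}

A maximal quotient of $I_2(m)$ is a chain with Wiener index $(m^3-m)/3$. By Theorem~\ref{thm:red}, finitely many numbers remain to be found. We number nodes as Bourbaki does in types $E$ and $F$. In type $H$ we number them along the path, with $m_{12}=5$.

\begin{theorem}\label{thm:exc}
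For $J=S\setminus\{s_i\}$, the Wiener indices in the exceptional types are as follows.
\[\begin{array}{ccrr|ccrr}
W&i&|W^J|&d(W^J)&W&i&|W^J|&d(W^J)\\\hline
E_6&1,6&27&3584&E_8&4&483840&6394259692656\\
&2&72&30656&&5&241920&1484595980920\\
&3,5&216&335400&&6&60480&84491790968\\
&4&720&4461624&&7&6720&894537600\\
E_7&1&126&137098&&8&240&812640\\
&2&576&3438116&F_4&1,4&24&2720\\
&3&2016&49906436&&2,3&96&57872\\
&4&10080&1488100008&H_3&1&20&1576\\
&5&4032&213622512&&2&30&4010\\
&6&756&6343960&&3&12&504\\
&7&56&24048&H_4&1&600&5269892\\
E_8&1&2160&79472644&&2&1200&23884448\\
&2&17280&5998902840&&3&720&8135160\\
&3&69120&111055871320&&4&120&176768
\end{array}\]
\end{theorem}

This is a finite calculation, based on a type-free recursion proved in Section~\ref{sec:exc}. It was carried out by hand, and the intermediate data are listed there. No other result in the paper depends on it.

\section{Hyperplanes and the proof of Theorem~\ref{thm:red}}

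We use standard facts on finite reflection groups from \cite[Chapter 1]{Hum}. Let $W$ act on a Euclidean space $V$, with roots $\Phi$, positive roots $\Phi^+$, and simple roots $\alpha_s$. Put
\[C_J=\{x\in V:\langle x,\alpha_s\rangle>0\text{ for all }s\in J\}.\]
For a root $\beta$ and a standard Gaussian vector $x$ in $V$, let
\[p_J(\beta)=\PP\bigl(\langle x,\beta\rangle>0\mid x\in C_J\bigr).\]
Such probabilities also underlie the balance constants of Gaetz and Gao \cite{GG}. We call $2p_J(\beta)(1-p_J(\beta))$ the \emph{contribution} of the hyperplane $\beta^\perp$. The first assertion below is an instance of the cut method of Klav\v zar, Gutman, and Mohar \cite{KGM}.

\begin{proposition}\label{prop:cut}
The mean distance $\delta(W,J)$ is the sum of the contributions of all reflecting hyperplanes. Moreover, join two vectors of $\{\alpha_s:s\in J\}\cup\{\beta\}$ when they are not orthogonal. Then $p_J(\beta)$ depends only on the angles between the vectors in the component of $\beta$.
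\end{proposition}

\begin{proof}
The map $w\mapsto w^{-1}C_S$ identifies the Hasse diagram of $W^J$ with the adjacency graph of the chambers inside $C_J$. A path between two chambers crosses every hyperplane that separates them. A generic segment between them stays in $C_J$ and crosses exactly these hyperplanes, once each. So the distance is the number of separating hyperplanes.

Conditionally on $x\in C_J$, the chamber of $x$ is uniform. Hence $\beta^\perp$ separates two independent uniform chambers with probability $2p_J(\beta)(1-p_J(\beta))$, and the first assertion follows. The second holds because the joint law of the variables $\langle x,\alpha_s\rangle$ and $\langle x,\beta\rangle$ is determined by the Gram matrix, and different components are independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Let $V_J$ be the span of $\{\alpha_s:s\in J\}$. The roots in $V_J$ have constant sign on $C_J$ and contribute nothing. The groups $W'$ have root systems $\Phi\cap X$, where $X$ runs over the subspaces $V_J+\mathbb R\beta$ with $\beta\in\Phi\setminus V_J$. Each root outside $V_J$ lies in exactly one such $X$, and by Proposition~\ref{prop:cut} it contributes the same amount in $W'$ as in $W$. Summing gives the formula. Finally, the irreducible factors of $W'$ that lie in $W_J$ do not affect the quotient.
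\end{proof}

\section{Signed words}\label{sec:words}

We now reduce Theorem~\ref{thm:classical} to one identity. In the classical types, $C_J$ requires the coordinates in each of the $r$ blocks to decrease. The last $b$ coordinates satisfy $y_1>\dots>y_b>0$ in type $B$, and $y_1>\dots>y_{b-1}>|y_b|$ in type $D$. By Proposition~\ref{prop:cut}, the contribution of a hyperplane depends only on the blocks that it involves. There are three kinds of hyperplanes to consider.

\subsection{Two blocks}
Let $x$ and $x'$ be blocks of sizes $a$ and $a'$. The hyperplanes $x_i=x'_j$ contribute the mean distance of $\mathfrak S_{a+a'}/(\mathfrak S_a\times\mathfrak S_{a'})$, which is $\sigma_A(a,a')$. In types $B$ and $D$ the hyperplanes $x_i=-x'_j$ contribute the same amount, as one sees by negating and reversing $x'$.

\subsection{One block}
The hyperplanes that involve only a block of size $a$ contribute the mean distance of $B_a/\mathfrak S_a$ or $D_a/\mathfrak S_a$. These are the lattices of order ideals in the $a$th and $(a-1)$st shifted staircases, so we obtain $\tau(a)$ and $\tau(a-1)$.

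\subsection{One block and the last coordinates}
Let $x_1>\dots>x_a$ be a block, let $b\ge1$, and put $n=a+b$. Write $\kappa=\kappa(a,b)$ for the total contribution of the hyperplanes $x_i=\pm y_j$ in type $B$. Read these $n$ coordinates in order of decreasing absolute value, recording the sign of each $x_i$ and the letter $0$ for each $y_j$. The result is uniform among the
\[N=2^a\binom na\]
words in $\{+,-,0\}^n$ with $b$ zeros.

The distribution in type $D$ is obtained by giving $y_b$ an independent uniform sign. This affects only the hyperplanes $x_i=\pm y_b$. It replaces each of $p=\PP(x_i>y_b)$ and $p'=\PP(x_i>-y_b)$ by their average, which increases the sum of the two contributions by $(p'-p)^2$. So the total contribution in type $D$ is
\begin{equation}\label{eq:Dcorr}
\kappa+\sum_{i=1}^a\PP(|x_i|<y_b)^2,
\end{equation}
where the probabilities are taken in type $B$.

The event $0<x_i<y_b$ says that the word has an $i$th plus sign and that all zeros precede it. Such a word has $j\le a-i$ minus signs, which can be placed in $\binom nj$ ways. The other letters can then be ordered in $\binom{b+i-1}b$ ways. Hence this event has probability $\nu_i/N$. By symmetry, $\PP(|x_i|<y_b)=(\nu_i+\nu_{a+1-i})/N$, in agreement with \eqref{eq:sigmaD}.

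It remains to prove that $\kappa(a,b)=\sigma_B(a,b)$.

\section{Proof of Theorem~\ref{thm:classical}}

Put $h_i=\binom{b+i-1}{i}$ and $e_j=\binom nj$, both zero for negative indices. We will use
\begin{equation}\label{eq:basic}
ih_i=(b+i-1)h_{i-1},\qquad je_j=(n-j+1)e_{j-1},\qquad (b+k)h_ke_{a-k}=b\binom na\binom ak.
\end{equation}

\subsection{Rectangles of different widths}

Let $\Lambda_k$ be the set of integer sequences $0\le\lambda_1\le\dots\le\lambda_b\le k$, and let
\[f(k,k')=\sum_{\lambda\in\Lambda_k}\sum_{\mu\in\Lambda_{k'}}\sum_{j=1}^b|\lambda_j-\mu_j|.\]
Bourn and Erickson \cite{BE} gave a recursion for these sums. We need an explicit expression.

\begin{proposition}\label{prop:f}
We have
\[f(k,k')=\frac14\sum_{\substack{i+i'=k+k'+1\\ i'-i>|k-k'|}}\bigl((i'-i)^2+(k-k')^2-1\bigr)h_ih_{i'}.\]
\end{proposition}

\begin{proof}
Put $A=(1-xz)(1-y/z)$ and $B=(1-x)(1-y)$. Encoding each sequence by its $b+1$ increments gives
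\[\sum_{k,k'}x^ky^{k'}\sum_{\lambda,\mu,j}z^{\lambda_j-\mu_j}=\sum_{j=1}^bA^{-j}B^{-(b+1-j)}=\frac{A^{-b}-B^{-b}}{B-A}.\]
In each total degree in $x,y$, expand this as a Laurent series in $z$, using
\[\frac1{B-A}=\frac1{(1-z)(y/z-x)}=\sum_{p,q\ge0}x^py^{-p-1}z^{p+q+1}.\]
The term $B^{-b}$ yields only positive powers of $z$. So for $r\ge1$ the coefficient of $x^ky^{k'}z^{-r}$ is $\sum_{i\le\min(k,k'-r)}h_ih_{i'}$, where $i'=k+k'+1-i$. Multiply by $r$, sum over $r$, and add the same expression with $k$ and $k'$ exchanged. This gives
\[f(k,k')=\sum_{i\le\min(k,k')}\left[\binom{k-i+1}2+\binom{k'-i+1}2\right]h_ih_{i'},\]
which is the stated sum.
\end{proof}

In a word with $k$ plus signs, let $\lambda_j$ count the plus signs before the $j$th zero, so that $\lambda_j=\#\{i:x_i>y_j\}$. Each $\lambda\in\Lambda_k$ comes from $e_{a-k}$ words. Two words with sequences $\lambda$ and $\mu$ are separated by $\sum_j|\lambda_j-\mu_j|$ of the hyperplanes $x_i=y_j$. The hyperplanes $x_i=-y_j$ contribute equally, so
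\[N^2\kappa=2\sum_{k,k'}e_{a-k}e_{a-k'}f(k,k').\]

For a quadruple $(i,i',j,j')$ of nonnegative integers with sum $2a+1$, write
\[\omega=h_ih_{i'}e_je_{j'},\qquad s=i+i',\quad t=j+j',\quad u=i'-i,\quad v=j'-j.\]
The inequality $|u|>|v|$ forces $j,j'\le a$. Setting $j=a-k$ and $j'=a-k'$ in Proposition~\ref{prop:f}, and using the symmetry $i\leftrightarrow i'$, we obtain
\begin{equation}\label{eq:cone}
N^2\kappa=\frac14\sum_{|u|>|v|}(u^2+v^2-1)\,\omega.
\end{equation}
In particular, $\binom na^2\kappa$ is a polynomial in $b$ when $a$ is fixed.

\subsection{Two telescoping sums}

We remove $u^2$ and $v^2$ from \eqref{eq:cone} by summations in the style of de Moivre's formula for the mean deviation (see \cite{DiZ}). With $t=2a+1-s$, put
\[q(s)=2a+\frac{s(s-1)}{2b+1}-\frac{t(t-1)}{2n-1},\]
and let
\[\Theta=b^2\binom na^2\sum_{k,k'}|k-k'|\binom ak\binom a{k'}=ab^2\binom na^2\binom{2a}a.\]
The last equality follows from Vandermonde's identity and $\sum_r|r|\binom{2a}{a+r}=a\binom{2a}a$.

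\begin{proposition}\label{prop:tel}
We have
\[N^2\kappa=\frac14\sum_{|u|>|v|}q(s)\,\omega+\frac{2(a-1)\Theta}{(2b+1)(2n-1)}.\]
\end{proposition}

\begin{proof}
Let $\phi(i,i')=(u-1)(b+i)i'h_ih_{i'}$ and $\psi(j,j')=(v-1)(n-j)j'e_je_{j'}$. By \eqref{eq:basic},
\begin{align*}
\phi(i,i')-\phi(i-1,i'+1)&=\tfrac12\bigl((2b+1)u^2-s(s+2b)\bigr)h_ih_{i'},\\
\psi(j,j')-\psi(j-1,j'+1)&=\tfrac12\bigl((2n-1)v^2-t(2n-t)\bigr)e_je_{j'}.
\end{align*}
For fixed $j=a-k$ and $j'=a-k'$, the condition $u>|v|$ means $i\le\min(k,k')$. Over this range the first line sums to $|k-k'|(b+k)(b+k')h_kh_{k'}$. For fixed $i<i'$, the condition means $a+1-i'\le j\le a-i$. Over this range the second line sums to $-2(i'-i)(b+i)(b+i')e_{a-i}e_{a-i'}$.

Now sum over the fixed variables using the last identity in \eqref{eq:basic}, and double to include $u<-|v|$. The results are
\[\sum_{|u|>|v|}\bigl((2b+1)u^2-s(s+2b)\bigr)\omega=4\Theta,\qquad
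\sum_{|u|>|v|}\bigl((2n-1)v^2-t(2n-t)\bigr)\omega=-4\Theta.\]
Substitute these in \eqref{eq:cone}, noting that $\frac{s(s+2b)}{2b+1}+\frac{t(2n-t)}{2n-1}-1=q(s)$.
\end{proof}

\subsection{Two urns}

From now on $0\le k\le a$ and $l=a-k$, and
\[w_k=\binom ak^2\Big/\binom{2a}{2k}=\binom{2k}k\binom{2l}l\Big/\binom{2a}a.\]
The quadruples with a given value of $s$ have total weight
\[\binom{2b+s-1}s\binom{2n}t=\binom{2n}{2a+1}\binom{2a+1}s.\]
Let $\pi_s$ be the fraction of this weight on which $|u|>|v|$. We compute it by a variant of Siegmund duality \cite{Sie}.

\begin{proposition}\label{prop:urn}
We have $\pi_s=\sum_{2k<s}\rho_k$, where
\[\binom{2n}{2a+1}\rho_k=\frac{2b^2}{2a+1}\binom na^2\frac{w_k}{b+k}.\]
In particular, $\sum_k\rho_k=\pi_{2a+1}=1$.
\end{proposition}

\begin{proof}
Take two independent urns with balls of two colors. The first starts with $b$ balls of each color, and each draw adds a ball of the color drawn. The second starts with $n$ balls of each color, and each draw removes the ball drawn. Let $U_s$ and $V_t$ be the absolute differences between the two color counts after $s$ and $t$ draws, respectively. The numbers of draws of each color have laws proportional to $h_ih_{i'}$ and $e_je_{j'}$. Hence, with $t'=2a-s$,
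\[\pi_{s+1}=\PP(U_{s+1}>V_{t'}),\qquad \pi_s=\PP(U_s>V_{t'+1}).\]

At times $s$ and $t'$ both urns hold $2b+s$ balls. Condition on $U_s$ and $V_{t'}$, which have the same parity. If they differ, both events are equivalent to $U_s>V_{t'}$. If they are equal and positive, each event asks that a ball of the majority color be drawn, so the two probabilities agree. If both are zero, the first event is certain and the second is impossible. Therefore $\pi_{s+1}-\pi_s=\PP(U_s=0)\,\PP(V_{t'}=0)$. This vanishes for odd $s$. For $s=2k$ it equals
\[\frac{h_k^2e_l^2}{\binom{2b+2k-1}{2k}\binom{2n}{2l}},\]
which is $\rho_k$ by \eqref{eq:basic}. Finally, $\pi_0=0$.
\end{proof}

Propositions~\ref{prop:tel} and~\ref{prop:urn} combine to give
\begin{equation}\label{eq:double}
\frac{4^a\kappa}{b^2}=\frac1{2(2a+1)}\sum_{k=0}^a\frac{w_k}{b+k}\sum_{s>2k}\binom{2a+1}sq(s)+\frac{2a(a-1)\binom{2a}a}{(2b+1)(2n-1)}.
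\end{equation}

\subsection{Partial fractions}

When $s$ is binomial with parameters $2a+1$ and $\frac12$, both $s(s-1)$ and $t(t-1)$ have mean $a(2a+1)/2$. So $q(s)$ has mean
\[\bar q=\frac{a\bigl(2(n+b)^2+3a-3\bigr)}{(2b+1)(2n-1)}.\]
Let $\kappa_0=\frac14\bar q\binom{2n}{2a+1}\binom na^{-2}$ be the first term of \eqref{eq:sigmaB}. Since $\sum_k\rho_k=1$, we obtain $4^a\kappa_0/b^2$ from the right side of \eqref{eq:double} by replacing $\sum_{s>2k}$ with $\frac12\sum_s$ and deleting the last term.

Fix $a$. Then $4^a(\kappa-\kappa_0)/b^2$ is a rational function of $b$ that vanishes at infinity. It has no poles at half-integers, because $\binom na^2\kappa$ and $\binom na^2\kappa_0$ are polynomials. Put
\[c_k=\frac{w_k}{2(2a+1)}\sum_{s>2k}\binom{2a+1}s\left(2a-\frac{s(s-1)}{2k-1}-\frac{t(t-1)}{2l-1}\right).\]
Exchanging $s$ and $t$ shows that the same sum over $s\le2k$ is $c_l$. So the residue at $b=-k$ is $(c_k-c_l)/2$, and
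\[\frac{4^a(\kappa-\kappa_0)}{b^2}=\frac12\sum_k\frac{(l-k)c_k}{(b+k)(b+l)}.\]

Write $\ff xm=x(x-1)\cdots(x-m+1)$ and $Y_m=(b+m)(n-m)$. As $Y_k-Y_m=(k-m)(l-m)$, we have the terminating expansion $1/Y_k=\sum_{m\ge0}(-1)^m\ff km\ff lm/(Y_0\cdots Y_m)$. Consequently
\begin{equation}\label{eq:newton}
\frac{4^a(\kappa-\kappa_0)}{b^2}=\sum_{0\le m<a/2}\frac{(-1)^mM_m}{Y_0\cdots Y_m},
\qquad M_m=\frac12\sum_k(l-k)\ff km\ff lm c_k.
\end{equation}

\begin{proposition}\label{prop:M}
For $0\le m<a/2$, we have $\displaystyle M_m=\frac{a\cdot\ff a{2m+1}}{1-4m^2}\binom{2a-2m}{a-m}$.
\end{proposition}

\begin{proof}
If $a=1$, then $c_0=\frac{10}3$ and $c_1=-\frac23$, so $M_0=2$ as claimed. Suppose $a\ge2$, and put
\[A_k=\sum_{s>2k}\binom{2a+1}s,\qquad T_k=\sum_{s\ge2k}\binom{2a-1}s,\qquad B_k=\sum_{s\ge2k-1}\binom{2a-3}s.\]
Absorbing $s(s-1)$ and $t(t-1)$ into the binomial coefficient gives the first identity below, and two applications of Pascal's rule give the second:
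\[\frac{c_k}{w_k}=\frac{aA_k}{2a+1}-\frac{aT_k+k\binom{2a}{2k}}{2k-1}-\frac{aT_k-l\binom{2a}{2k}}{2l-1},\qquad
T_k=4B_k+\frac{2kl(k-l)\binom{2a}{2k}}{a(a-1)(2a-1)}.\]
Hence
\begin{equation}\label{eq:ck}
c_k=\frac{a\,w_kA_k}{2a+1}-\frac{8a(a-1)\,w_kB_k}{(2k-1)(2l-1)}+\frac{l-k}{2a-1}\binom ak^2.
\end{equation}
Put $z_k=(l-k)\ff km\ff lm$, $g=\ff a{2m+1}$, and $r=a-m$. We sum each term of \eqref{eq:ck} against $z_k$. Each calculation ends with Vandermonde's identity, applied after the substitution
\[\ff k{m+1}\ff lm\binom ak=g\binom{a-2m-1}{k-m-1}.\]

Let $F_k=(2l+1)\ff k{m+1}\ff lm w_k$ and $G_k=\ff k{m+1}\ff lm w_k/(2k-1)$, and set $F_{a+1}=G_{a+1}=0$. From $w_{k+1}/w_k=\frac{(2k+1)l}{(k+1)(2l-1)}$ we get
\[F_{k+1}-F_k=(2m+1)z_kw_k,\qquad G_{k+1}-G_k=\frac{(2m-1)z_kw_k}{(2k-1)(2l-1)}.\]
Also $F_0=G_0=0$, $A_{k-1}-A_k=\binom{2a+2}{2k}$, and $B_{k-1}-B_k=\binom{2a-2}{2k-2}$. Summation by parts therefore gives
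\begin{align*}
\sum_kz_kw_kA_k&=\frac{2a+1}{2m+1}\sum_k\ff k{m+1}\ff lm\binom ak\binom{a+1}{l+1}=\frac{(2a+1)g}{2m+1}\binom{2r}r,\\
\sum_k\frac{z_kw_kB_k}{(2k-1)(2l-1)}&=\frac{\sum_k\ff k{m+1}\ff lm\binom ak\binom{a-1}l}{(2m-1)(2a-1)}=\frac{g\binom{2r-2}{r-1}}{(2m-1)(2a-1)}.
\end{align*}
For the third term, use the symmetry $k\leftrightarrow l$ and $(k-l)\binom ak=a\binom{a-1}l-a\binom{a-1}{l-1}$:
\[\sum_kz_k(l-k)\binom ak^2=2\sum_k(k-l)\ff k{m+1}\ff lm\binom ak^2=\frac{2ag}r\binom{2r-2}{r-1}.\]
Altogether,
\[\frac{M_m}{ag}=\frac{\binom{2r}r}{2(2m+1)}+\frac{\binom{2r-2}{r-1}}{2a-1}\left(\frac1r-\frac{4(a-1)}{2m-1}\right).\]
Since $2m-1-4(a-1)r=-(2a-1)(2r-1)$, the second summand is $-\binom{2r}r/(2(2m-1))$. The claim follows.
\end{proof}

Insert Proposition~\ref{prop:M} in \eqref{eq:newton} and use
\[\frac{b\cdot\ff a{2m+1}}{Y_0\cdots Y_m}=\binom{n-m-1}{a-2m-1}\Big/\binom na.\]
This gives $\kappa=\sigma_B(a,b)$ and completes the proof of Theorem~\ref{thm:classical}. \qed

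\section{Proofs of Corollaries~\ref{cor:asym} and~\ref{cor:noprod}}

\begin{proof}[Proof of Corollary~\ref{cor:asym}]
Suppose $b/a\to\beta$. With $s$ binomial as above, Proposition~\ref{prop:tel} reads
\[\sigma_B(a,b)=2\kappa_0\,\mathbb E\bigl[\pi_s\,q(s)/\bar q\bigr]+\frac{2(a-1)\Theta}{N^2(2b+1)(2n-1)}.\]
By Stirling's formula, $\kappa_0\sim\frac18\sqrt{\pi ab}\,(n+b)^2n^{-3/2}$, and the last term is asymptotic to $a^{3/2}b/(2\sqrt\pi\,n)$.

The ratio $q(s)/\bar q$ is uniformly bounded, and it tends to $1$ when $s/a\to1$. The weights $w_k$ are proportional to the discrete arcsine law. Under that law, $k/a$ converges in distribution to $\sin^2\varphi$, with $\varphi$ uniform on $[0,\pi/2]$. Since $\rho_k$ is proportional to $w_k/(b+k)$, it follows that when $s/a\to1$,
\[\pi_s\longrightarrow\int_0^{\pi/4}\frac{d\varphi}{\beta+\sin^2\varphi}\bigg/\int_0^{\pi/2}\frac{d\varphi}{\beta+\sin^2\varphi}=\frac2\pi\arctan\sqrt{1+1/\beta}.\]
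As $s/a\to1$ in probability, we obtain the estimate for $\sigma_B$. By \eqref{eq:Dcorr},
\[0\le\sigma_D(a,b)-\sigma_B(a,b)\le\sum_i\PP(|x_i|<y_b)=\frac a{b+1},\]
which is bounded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:noprod}]
Let $\delta_{a,b}=d_{a,b}/N^2=\tau(a)+\sigma_B(a,b)$. When $b/a\to\beta$, the quantity $2\sqrt\pi\,a^{-3/2}\delta_{a,b}$ tends to $F(\beta)$, where
\[F=G\theta+H,\qquad G=\frac{(1+2\beta)^2\sqrt\beta}{(1+\beta)^{3/2}},\quad \theta=\arctan\sqrt{1+1/\beta},\quad H=\frac43+\frac\beta{1+\beta}.\]
Suppose that $d_{a,b+1}/d_{a,b}$ is rational. Then so is $R(a,b)=\delta_{a,b+1}/\delta_{a,b}$. Uniformly for $\beta$ in a compact interval that avoids finitely many points, we can write
\[R(a,\beta a)=a^eR_0(\beta)\bigl(1+R_1(\beta)/a+O(a^{-2})\bigr),\]
with $e\in\mathbb Z$ and $R_0,R_1$ rational. For $\beta_1<\beta_2$ in this interval, the sum of $\log R(a,b)$ over $\beta_1a\le b<\beta_2a$ tends to $\log F(\beta_2)-\log F(\beta_1)$. Comparing the terms of order $a\log a$, $a$, and $1$ gives in turn $e=0$, $R_0=1$, and $F'=R_1F$.

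The functions $G$, $H$, and $\theta'$ are algebraic, while $\theta$ is not. So $F'=R_1F$ forces $G'=R_1G$. Then $F/G$ is constant, and $\theta=F/G-H/G$ is algebraic, a contradiction.
\end{proof}

\section{Exceptional types}\label{sec:exc}

\subsection{A recursion on the rank}

The next proposition holds for every pair $(W,J)$. For $\rho\in\overline{C_J}$, let $K(\rho)=\{s\in J:s\rho=\rho\}$.

\begin{proposition}\label{prop:rec}
Let $\Omega$ be the $W$-orbit of a nonzero vector in the span of $\Phi$. Then
\[|\Omega|\,p_J(\beta)=\sum_{\langle\rho,\beta\rangle>0}|W_J\rho|+\sum_{\langle\rho,\beta\rangle=0}|W_J\rho|\;p_{K(\rho)}(\beta),\]
where $\rho$ runs over $\Omega\cap\overline{C_J}$. Each probability on the right can be computed in the root system $\Phi\cap\rho^\perp$, which has smaller rank.
\end{proposition}

\begin{proof}
The closure of each chamber contains exactly one point $\rho$ of $\Omega$, and $\rho\in\overline{C_J}$ if the chamber lies in $C_J$. The chambers whose closures contain $\rho$ correspond to the chambers of the stabilizer $W_\rho$, whose root system is $\Phi\cap\rho^\perp$. Those inside $C_J$ correspond to those inside $C_{K(\rho)}$. Their number is therefore $|W_\rho|/|W_{K(\rho)}|=|W^J|\,|W_J\rho|/|\Omega|$. If $\langle\rho,\beta\rangle\ne0$, then $\beta$ has the sign of $\langle\rho,\beta\rangle$ on all of them. Otherwise $\beta$ is a root of $W_\rho$, and it is positive on a fraction $p_{K(\rho)}(\beta)$ of them.
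\end{proof}

Two further relations shorten the calculation and provide checks. If $w_J$ is the longest element of $W_J$ and $K\subseteq J$, then
\begin{equation}\label{eq:rel}
p_J(w_J\beta)=1-p_J(\beta),\qquad p_K(\beta)=\frac{|W_K|}{|W_J|}\sum_{w\in W_J\cap W^K}p_J(w\beta).
\end{equation}
The first holds because $-w_J$ preserves $C_J$. The second holds because the cones $w^{-1}C_J$ tile $C_K$.

\begin{example}
Take $W=E_6$ and $i=2$, so that $W_J=\mathfrak S_6$. The roots in which $\alpha_2$ has coefficient $1$ are indexed by the triples $\beta\subset\{1,\dots,6\}$. An orbit $\Omega$ of size $27$ splits into $W_J$-orbits of sizes $6,6,15$. The corresponding values of $\langle\rho,\beta\rangle$ are $|\beta\cap\{6\}|$, $|\beta\cap\{6\}|-1$, and $1-|\beta\cap\{1,2\}|$. For $\beta=\{1,4,6\}$ we get $27p_J(\beta)=6+6\cdot\frac14+15\cdot\frac{23}{40}$, where the two fractions come from $D_5$. Thus $72p_J(\beta)=43$.
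\end{example}

\subsection{The calculation for Theorem~\ref{thm:exc}}

Let $J=S\setminus\{s_i\}$, $N=|W^J|$, and $n_\beta=Np_J(\beta)$. We computed the $n_\beta$ from Proposition~\ref{prop:rec} and \eqref{eq:rel}, using orbits of sizes $27$, $56$, $240$, $24$, $120$ for $E_6$, $E_7$, $E_8$, $F_4$, $H_4$. For $H_3$ they are given by the area formula for spherical triangles.

In types $F$ and $H$, let $X$ be the set of all positive roots outside $V_J$. In type $E$, let $X$ be the set of roots in which $\alpha_i$ has coefficient $1$. The table below gives the multiset $L$ of values $n_\beta<N/2$ for $\beta\in X$. By \eqref{eq:rel}, the other values are the numbers $N-n$ for $n\in L$, together with $|X|-2|L|$ copies of $N/2$. So $X$ contributes
\begin{equation}\label{eq:X}
\frac{|X|}2-|L|+\frac4{N^2}\sum_{n\in L}n(N-n).
\end{equation}

For $W=E_r$, call this number $E_{r,i}$. The roots in which $\alpha_i$ has a given coefficient $c\ge2$ form a single $W_J$-orbit \cite{ABS}. The lowest of them, together with the $\alpha_s$ for $s\in J$, forms a simple system of a subsystem. By Proposition~\ref{prop:cut}, the orbit contributes as much as the roots of coefficient $1$ do in that subsystem. The last column lists these contributions for $c=2,3,\dots$.

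{\small
\begin{longtable}{llp{7.3cm}p{3.9cm}}
$W,i$&$|X|$&$L$&other contributions\\\hline
$E_6,1$&16&1, 2, 3, 5, 6, 9, 10, 12&\\
$E_6,2$&20&1, 2, 5, 5, 11, 17, 17, 22, 29, 29&$\sigma_A(1,1)$\\
$E_6,3$&20&1, 3, 12, 21, 26, 51, 51, 55, 96, 102&$\sigma_A(1,5)$\\
$E_6,4$&18&1, 25, 25, 71, 166, 190, 190, 263, 263&$\sigma_A(3,3)$, $\sigma_A(1,2)$\\\hline
$E_7,1$&32&1, 2, 3, 5, 7, 10, 11, 17, 20, 28, 29, 34, 43, 46, 51, 59&$\sigma_A(1,1)$\\
$E_7,2$&35&1, 2, 5, 6, 14, 18, 43, 44, 44, 82, 98, 106, 162, 172, 178, 212&$\sigma_A(1,7)$\\
$E_7,3$&30&1, 3, 13, 49, 80, 125, 133, 249, 406, 448, 478, 491, 707, 889, 928&$\tau(5)$, $\sigma_A(1,2)$\\
$E_7,4$&24&1, 53, 124, 575, 647, 1028, 1891, 2251, 2756, 3331, 3620, 4967&$\sigma_D(3,3)$, $\sigma_A(2,4)$, $\sigma_A(1,3)$\\
$E_7,5$&30&1, 4, 38, 54, 119, 160, 420, 532, 596, 701, 938, 1309, 1348, 1642&$\sigma_A(3,5)$, $\sigma_A(1,5)$\\
$E_7,6$&32&1, 3, 6, 17, 28, 55, 63, 92, 109, 126, 162, 210, 263, 288, 308, 315&$\sigma_D(1,5)$\\
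$E_7,7$&27&1, 2, 3, 4, 6, 7, 10, 12, 13, 18, 18, 22&\\\hline
$E_8,1$&64&1, 2, 3, 5, 8, 10, 13, 23, 25, 29, 43, 67, 79, 86, 109, 135, 182, 198, 234, 289, 335, 386, 396, 462, 469, 682, 690, 766, 772, 849, 1002, 1030&$\sigma_D(1,7)$\\
$E_8,2$&56&1, 2, 5, 7, 17, 19, 61, 93, 153, 226, 281, 421, 445, 1067, 1209, 1311, 1341, 1978, 2625, 3249, 3803, 3803, 4001, 5827, 6493, 6793, 6805, 7606&$\tau(7)$, $\sigma_A(1,8)$\\
$E_8,3$&42&1, 3, 14, 134, 232, 680, 1825, 2159, 2676, 4317, 5076, 8626, 11632, 12264, 14888, 15302, 17146, 25240, 26676, 28596, 32735&$E_{7,2}$, $\sigma_A(2,7)$, $\sigma_A(1,7)$\\
$E_8,4$&30&1, 236, 2158, 6006, 17279, 21128, 47756, 66961, 68884, 91668, 101522, 166794, 185996, 187921, 228488&$E_{7,5}$, $E_{6,3}$, $\sigma_A(3,5)$, $\sigma_A(2,3)$, $\sigma_A(1,5)$\\
$E_8,5$&40&1, 5, 219, 237, 945, 2152, 6243, 8463, 10352, 17054, 18255, 22104, 53999, 54232, 63057, 69744, 71739, 76518, 90456, 101755&$\sigma_D(5,3)$, $\sigma_A(4,5)$, $\tau(4)$, $\sigma_A(1,4)$\\
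$E_8,6$&48&1, 4, 10, 56, 204, 238, 708, 712, 1420, 2081, 2792, 3968, 6312, 6481, 7288, 12724, 13279, 13704, 14412, 17918, 18730, 24656, 26676, 29576&$\sigma_D(3,5)$, $E_{6,1}$, $\sigma_A(1,3)$\\
$E_8,7$&54&1, 3, 6, 10, 23, 36, 76, 152, 161, 239, 386, 392, 477, 644, 714, 950, 1224, 1288, 1388, 1417, 1644, 2084, 2324, 2719, 2786, 2792, 2968&$E_{7,7}$, $\sigma_A(1,2)$\\
$E_8,8$&56&1, 2, 3, 4, 5, 7, 8, 11, 14, 14, 19, 21, 26, 29, 34, 36, 46, 49, 56, 58, 64, 76, 79, 87, 93, 102, 106&$\sigma_A(1,1)$\\\hline
$F_4,1$&15&1, 2, 3, 5, 6, 9, 10&\\
$F_4,2$&20&1, 3, 12, 18, 22, 23, 24, 32, 45&\\\hline
$H_3,1$&12&1, 2, 4, 6, 7&\\
$H_3,2$&13&1, 3, 7, 9, 11, 13&\\
$H_3,3$&10&1, 2, 3, 4&\\\hline
$H_4,1$&54&1, 2, 5, 7, 9, 17, 34, 39, 55, 69, 75, 99, 103, 106, 115, 117, 120, 150, 181, 191, 205, 218, 229, 240, 247, 267&\\
$H_4,2$&56&1, 4, 9, 30, 60, 76, 81, 116, 118, 120, 120, 191, 208, 231, 240, 352, 360, 360, 400, 409, 420, 436, 450, 458, 480, 561, 599&\\
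$H_4,3$&54&1, 3, 6, 14, 20, 46, 60, 76, 80, 100, 112, 115, 119, 120, 144, 180, 194, 218, 228, 237, 240, 254, 284, 288, 354, 355&\\
$H_4,4$&45&1, 2, 3, 4, 5, 7, 8, 11, 14, 14, 20, 21, 22, 26, 30, 38, 39, 40, 44, 48, 54, 55&
\end{longtable}}

Adding the last column to \eqref{eq:X} and multiplying by $N^2$ gives Theorem~\ref{thm:exc}; the omitted nodes follow by diagram symmetry. The two minuscule rows return the values $3584$ and $24048$ found by computer in \cite{DFNW}.

\section{Open problems}

Propositions~\ref{prop:cut} and~\ref{prop:rec} determine $d(W^J)$ without using the classification, but they do so recursively. We have not found the uniform closed expression for minuscule lattices asked for in \cite{DFNW}. Corollary~\ref{cor:noprod} shows only that a product formula cannot cover all maximal quotients.

It would also be interesting to know whether the sum of squares in \eqref{eq:sigmaD} can be written as a single hypergeometric sum, as in \eqref{eq:sigmaB}.

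\end{document}
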